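\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repeatmain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\ram}{\operatorname{rm}}
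\newcommand{\ord}{\mathit{ord}}
\newcommand{\mon}{\mathit{mon}}
\newcommand{\cyc}{\mathit{cyc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Boundary strata of Hurwitz spaces via real branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glynn proved that the irreducible strata of a compactified Hurwitz space of maps to $\PP$ are indexed by decorated trees up to Hurwitz equivalence, and that their closures are ordered by edge contraction. We give a short proof of this theorem. A decorated tree describes covers with real branch points, together with a way for those points to collide, and so it singles out a stratum. Two decorated trees give the same stratum exactly when they are equivalent; this follows from Artin's generators for the braid group, after rescaling the clusters of branch points. The proof needs no Teichm\"uller theory and no isotopy theory of curves or trees.
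\end{abstract}

\maketitle

\section{Introduction}

A \textit{Hurwitz space} $\HH$ of maps to $\PP$ classifies marked branched covers whose degree and ramification are fixed by a \textit{portrait} $P$. Recording the branch points, labelled by a set $B$, makes $\HH$ a finite covering space of $\M_{0,B}$. Its connected components are orbits of braids acting on tuples of permutations, as was known to Hurwitz \cite{Hur91}.

Normalising the space of admissible covers of Harris and Mumford \cite{HM82} gives the compactification $\Hbar$ studied by Abramovich, Corti and Vistoli \cite{ACV03}. It is finite over $\Mbar_{0,B}$, and its \textit{irreducible strata} are the connected components of the preimages of the strata of $\Mbar_{0,B}$. Glynn extended Hurwitz's description to all of them. He introduced \textit{$P$-decorated trees}, which are stable trees carrying cyclic orders and permutations, and the set $\Stab_{0,B}(P)$ of their \textit{Hurwitz equivalence} classes (see Section \ref{sec:trees}). The purpose of this paper is to give a simpler proof of his theorem.

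\begin{theorem}[{Glynn \cite[Theorem 1.1]{Gly25}}]\label{thm:main}
Let $\HH$ be the Hurwitz space of maps to $\PP$ with portrait $P$. There is a bijection $\theta\mapsto\cS_\theta$ from $\Stab_{0,B}(P)$ to the set of irreducible strata of $\Hbar$. Moreover, $\overline{\cS_\theta}\subset\overline{\cS_{\theta'}}$ if and only if $\theta'$ is obtained from $\theta$ by contracting edges.
\end{theorem}

\begin{example}
Take cubic maps with simple branching over $b_1,\dots,b_4$. Source marks add no information here, since a point over $b_i$ is determined by its local degree. Up to conjugation there are four transitive quadruples of transpositions with $\sigma_4\sigma_3\sigma_2\sigma_1=1$. Let $b_1$ and $b_2$ collide. The monodromy $\sigma_2\sigma_1$ around the pair is trivial for one quadruple and is a $3$-cycle for the other three. A full turn of $b_1$ about $b_2$ conjugates $\sigma_1$ and $\sigma_2$ by $\sigma_2\sigma_1$, and permutes these three cyclically. So two strata lie over each of the three boundary points of $\Mbar_{0,B}$, and $\HH$ has six punctures.
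\end{example}

\subsection{Proof strategy}
The proof in \cite{Gly25} first identifies strata with orbits of multicurves, using work of Koch \cite{Koc13} and the results of Hinich and Vaintrob on quotients of augmented Teichm\"uller space \cite{HV10}. It then compares multicurves with decorated trees. This takes a theory of trees embedded in the sphere, a proof that any two such trees dual to one multicurve are related by braid moves, and two polygon-gluing constructions.

We go directly from decorated trees to strata. A decorated tree amounts to a stable tree $T$ and a single cyclically ordered tuple $\mu$ of permutations with marked cycles. The covers with real branch points and monodromy $\mu$ form a subset $K_\mu$ of $\HH$. A convexity argument shows that $K_\mu$ approaches exactly one closed stratum over $T$, and this defines the bijection. Contracting edges changes $T$ but not $\mu$, so the statement about containment is immediate.

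It remains to see when two tuples give the same stratum. Send one branch point to $\infty$. Near the stratum, the others fall into nested clusters prescribed by $T$. A linear rescaling makes the clusters as small as we like, and a motion of the branch points then becomes a separate planar braid at each vertex of $T$. Each half-twist passes one cluster beneath its neighbour, and its effect on monodromy is a braid move. Every braid move arises in this way, for a suitable choice of the point sent to $\infty$.

The inputs are the Riemann Existence Theorem, Artin's generators, standard facts about $\Mbar_{0,B}$, and the fact that $\Hbar$ is normal and finite over $\Mbar_{0,B}$. They are stated in Section \ref{sec:background}. We take definitions from \cite{Gly25}, but none of its results.

\subsection{Related work}
The closest work is \cite{Gly25}, to which the theorem and the combinatorics are due, and whose proof also relies on generation by half-twists. The theorem refines the description of the boundary by Cavalieri, Markwig and Ranganathan \cite{CMR16}. He and Wu \cite{HW26} apply it to polynomial dynamics. Apisa \cite[Section 6]{Api23} describes admissible Galois covers using a related notion of decorated tree.

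The individual tools used below are not new. Studying the boundary through braid monodromy near it is a familiar method: see Fried's work on cusps \cite{Fri06}, or the irreducibility of certain boundary divisors proved by van der Geer and Kouvidakis \cite{GK10}. Behind the sets $K_\mu$ lies the tiling of $\Mbar_{0,B}(\R)$ by associahedra, whose faces are planar trees \cite{Kap93,Dev99}. Our rescaling is a form of the nested coordinates of Fulton--MacPherson \cite{FM94} and De Concini--Procesi \cite{DP95}, and using real clustered configurations as basepoints goes back at least to Drinfeld \cite{Dri91}. Our contribution is to combine these into a short proof of Theorem \ref{thm:main}.

\subsection{Organisation}
\begin{description}[leftmargin=1.5em]
\item[\S\ref{sec:background}] states the classical inputs and describes closures of strata.
\item[\S\ref{sec:clusters}] studies configurations near a stratum of $\Mbar_{0,B}$.
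\item[\S\ref{sec:trees}] recalls decorated trees and rewrites them as pairs $(T,\mu)$.
\item[\S\ref{sec:strata}] attaches a stratum to a decorated tree and proves Theorem \ref{thm:main}.
\end{description}

\subsection{Conventions}
We use coarse spaces with their complex topology; orbifold structures do not affect strata or their closures. We write $n=|B|\geq3$, $\M=\M_{0,B}$ and $\Mbar=\Mbar_{0,B}$. Permutations are multiplied from right to left, and fixed points count as cycles.

\section{Background}\label{sec:background}

\subsection{Stable trees and moduli space}
A \textit{stable tree} $T$ is a finite tree with legs labelled bijectively by $B$ and with at least three half-edges at each vertex. Legs count as half-edges. For a half-edge $h$ at a vertex $v$, let $B_h\subset B$ be the set of legs reached by leaving $v$ along $h$. Thus $B_b=\{b\}$ for a leg $b$, and the sets $B_h$ at any one vertex partition $B$.

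The space $\M$ consists of the injections $z\colon B\to\PP$, called \textit{markings}, up to M\"obius transformations. Let $\M_T\subset\Mbar$ be the locus of stable curves with dual tree $T$, and $\Mbar_T$ its closure. We use the following standard facts \cite{Knu83}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\Mbar$ is a compact complex manifold. Each point is the centre of arbitrarily small coordinate polydiscs $D$ in which $\M$ is given by $t_1\cdots t_k\neq0$. Each nonempty $\M_T\cap D$ is the set where certain of $t_1,\dots,t_k$ vanish and the rest of them do not.
\item\label{M2} $\Mbar_T$ is connected. A curve lies in it if and only if, for each edge of $T$, it has a node that divides $B$ in the same way. Hence $\Mbar_T\subset\Mbar_{T'}$ if and only if $T$ contracts to $T'$.
\item\label{M3} For distinct $b,b',c,r\in B$, the cross-ratio that equals $(z_b-z_{b'})/(z_b-z_c)$ when $z_r=\infty$ extends to a holomorphic map $\Mbar\to\PP$. It vanishes exactly where some node separates $\{b,b'\}$ from $\{c,r\}$.
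\end{enumerate}

\subsection{Braids}
For a finite set $C$, let $\Conf(C)$ be the space of injections $C\to\C$. A configuration is \textit{real} if all its points lie in $\R$, and a path is \textit{real} if it consists of real configurations.

Suppose that in a real configuration $I$ and $J$ are sets of consecutive points, with $I$ immediately to the left of $J$. A \textit{block move of $I$ beneath $J$} is a path that translates the points of $I$ together along a semicircle in the lower half-plane, fixes all other points, and ends with $I$ immediately to the right of $J$. If $|I|=|J|=1$, we call it a \textit{half-twist}. Artin's theorem that the braid group is generated by half-twists (\cite{Art47}, \cite[Theorem 1.8]{Bir74}) can be stated as follows, since the unordered real configurations form a contractible set.
\begin{enumerate}[label=(A)]
\item\label{A} A path in $\Conf(C)$ with real endpoints is homotopic, relative to its endpoints, to a concatenation of real paths, half-twists and reversed half-twists.
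\end{enumerate}

\subsection{Hurwitz spaces and monodromy}
A \textit{portrait} $P=(g,d,B,A,\phi,\br,\ram)$ consists of a genus $g$, a degree $d$, finite sets $B$ and $A$ with $2-2g-|A|<0$, a map $\phi\colon A\to B$, a partition $\br(b)$ of $d$ for each $b\in B$, and a positive integer $\ram(a)$ for each $a\in A$. The partitions satisfy the Riemann--Hurwitz formula for $g$ and $d$, and the numbers $\ram(a)$ with $\phi(a)=b$ form a sub-multiset of $\br(b)$.

A point of $\HH$ is an isomorphism class of the following data: a marking $z$; a connected degree-$d$ cover of $\PP$ with profile $\br(b)$ over each $z_b$ and no other branching; and distinct source points labelled by $A$, where $a$ lies over $z_{\phi(a)}$ with local degree $\ram(a)$. The map $\pi\colon\HH\to\M$ that remembers $z$ is a finite covering. A path of markings is lifted by carrying loops along with the branch points and keeping their monodromy fixed \cite{Ful69}.

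\begin{definition}\label{def:word}
A \textit{word} $\mu=(\omega,\sigma,\cyc)$ consists of a cyclic order $\omega=(b_1\,\dots\,b_n)$ on $B$, permutations $\sigma_b\in S_d$ with $\sigma_{b_n}\cdots\sigma_{b_1}=1$, and an injection $\cyc$ from $A$ to the disjoint union of the sets of cycles of the $\sigma_b$, such that
\begin{enumerate}[label=(W)]
\item\label{W} the $\sigma_b$ generate a transitive group, $\sigma_b$ has cycle type $\br(b)$, and $\cyc(a)$ is a cycle of $\sigma_{\phi(a)}$ of length $\ram(a)$.
\end{enumerate}
The cycles $\cyc(a)$ are called \textit{marked}. The group $S_d$ acts on words by conjugating all the $\sigma_b$ and all marked cycles.
\end{definition}

Let $z$ be a \textit{real marking}, meaning one with values in $\R\cup\{\infty\}$. Reading from left to right gives a cyclic order $\omega$. Given a cover branched over $z$, number its $d$ sheets over the upper half-plane. Let $\sigma_b$ be the monodromy of a small anticlockwise circle about $z_b$ that starts in the upper half-plane. The points over $z_b$ correspond to the cycles of $\sigma_b$, so we obtain a word. The Riemann Existence Theorem says the following.
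\begin{enumerate}[label=(R)]
\item\label{R} This construction is a bijection from the fibre of $\HH$ over $[z]$ to the conjugacy classes of words with cyclic order $\omega$.
\end{enumerate}
Write $F(z,\mu)\in\HH$ for the point given by $\mu$. It varies continuously with the real marking $z$, and is unchanged if $z$ is moved by $\mathrm{PSL}_2(\R)$.

\subsection{Compactifying Hurwitz spaces}
We need only the following part of the construction of $\Hbar$ (\cite{HM82}, \cite[Section 3]{Moc95}, \cite[Section 4]{ACV03}). It is a compact normal complex space, $\pi$ extends to a finite map $\pi\colon\Hbar\to\Mbar$, and $\HH=\pi^{-1}(\M)$ is dense. A connected normal space stays connected when a nowhere dense analytic subset is removed \cite[Chapter 7]{GR84}. Therefore:
\begin{enumerate}[label=(N)]
\item\label{N} If $V\subset\Hbar$ is open and connected, then $V\cap\HH$ is path connected.
\end{enumerate}

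As in \cite[Section 2.8]{Gly25}, an \textit{irreducible stratum} is a connected component of some $\pi^{-1}(\M_T)$. We call it a \textit{stratum over $T$}. The next lemma lets us work with compact sets instead. Its proof is the usual argument for Abhyankar's lemma.

\begin{lemma}\label{lem:closed}
The map $\pi$ is open. There are finitely many strata over $T$, their closures are exactly the connected components of $\pi^{-1}(\Mbar_T)$, and distinct strata have distinct closures. Each closure maps onto $\Mbar_T$.
\end{lemma}

\begin{proof}
Let $p\in\Hbar$, let $D$ be a unit polydisc centred at $\pi(p)$ as in \ref{M1}, and let $W$ be the component of $\pi^{-1}(D)$ containing $p$. Since $\pi$ is finite, $W$ shrinks to $p$ with $D$. So we may assume that $W$ is relatively compact in a chart of $\Hbar$.

By \ref{N}, $W\cap\HH$ is a connected covering of $D\cap\M$, say of degree $m$. Since $\pi_1(D\cap\M)=\mathbb{Z}^k$, the map $\kappa\colon D\to D$ that raises $t_1,\dots,t_k$ to the $m$th power lifts to a surjection $D\cap\M\to W\cap\HH$. By Riemann's extension theorem, the lift extends to $\tilde\kappa\colon D\to W$ with $\pi\tilde\kappa=\kappa$. This map is proper and has dense image, so it is onto. Hence $\pi(W)=D$, which shows that $\pi$ is open. Also
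\[
W\cap\pi^{-1}(\M_T)=\tilde\kappa(D\cap\M_T)
\]
is connected or empty, so $W$ meets at most one stratum over $T$.

It follows that the strata over $T$ have disjoint closures and, by compactness, are finite in number. Because $\pi$ is open, these closures cover $\pi^{-1}(\Mbar_T)$, so they are its components. The image of each is open and closed in the connected space $\Mbar_T$.
\end{proof}

\section{Clustered configurations}\label{sec:clusters}

Fix a stable tree $T$ and a leg $r\in B$, the \textit{root}. Put $B'=B\smallsetminus\{r\}$, and regard each $z\in\Conf(B')$ as a marking with $z_r=\infty$. Call a half-edge $h$ \textit{outward} if $r\notin B_h$, and let $C_v$ be the set of outward half-edges at a vertex $v$. A cyclic order on $B$ is \textit{compatible} with $T$ if every $B_h$ is an interval in it.

\subsection{Neighbourhoods of a closed stratum}
Using \ref{M3}, define a continuous function $\rho\colon\Mbar\to[0,\infty]$ by
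\[
\rho=\max\left|\frac{z_b-z_{b'}}{z_b-z_c}\right| .
\]
The maximum is over all outward $h$, all distinct $b,b'\in B_h$ and all $c\in B'\smallsetminus B_h$. If $T$ has no edges, we set $\rho=0$. Let $N_\eps=\{\rho<\eps\}\subset\Mbar$, and let $U_\eps$ be the preimage of $N_\eps$ in $\Conf(B')$.

\begin{lemma}\label{lem:zero}
The zero set of $\rho$ is $\Mbar_T$.
\end{lemma}

\begin{proof}
By \ref{M2} and \ref{M3}, $\rho$ vanishes on $\Mbar_T$. Conversely, suppose $\rho$ vanishes at a curve, and let $h$ be the outward half of an edge of $T$. In the dual tree of the curve, let $u$ be the vertex farthest from $r$ that has all of $B_h$ beyond it. Choose $b,b'\in B_h$ whose paths from $r$ separate at $u$. If some $c\in B'\smallsetminus B_h$ were beyond $u$, no node would separate $\{b,b'\}$ from $\{c,r\}$, contrary to \ref{M3}. So the legs beyond $u$ are exactly $B_h$. As $B_h\neq B'$, an edge enters $u$ from the direction of $r$, and this is the node required by \ref{M2}.
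\end{proof}

\subsection{Rescaling clusters}
Let $\Conf_T=\prod_v\Conf(C_v)$. A point $x\in\Conf_T$ has one coordinate $x_h\in\C$ for each outward $h$. For $b\in B'$, let $h_0(b),h_1(b),\dots,b$ be the outward half-edges on the path from $r$ to $b$. For $0<s\leq1$, define $G_s\colon\Conf_T\to\C^{B'}$ by
\[
G_s(x)_b=\sum_j s^j\,x_{h_j(b)} .
\]
Suppose the paths to $b$ and $b'$ first differ at step $k$, where they take the half-edges $h$ and $h'$ of some $C_v$. Then
\begin{equation}\label{eq:diff}
\begin{gathered}
G_s(x)_b-G_s(x)_{b'}=s^k\,(x_h-x_{h'}+E),\\
\text{where}\quad E=\sum_{j>k}s^{j-k}x_{h_j(b)}-\sum_{j>k}s^{j-k}x_{h_j(b')} .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:small}
Let $\eps>0$. Each of the following holds for all sufficiently small $s$.
\begin{enumerate}[label=(\roman*)]
\item A given compact subset of $\Conf_T$ is mapped by $G_s$ into $U_\eps$.
\item If $x$ is real, then $G_s(x)$ is real, and for each $v$ the sets $B_h$ with $h\in C_v$ are intervals appearing in the same order as the points $x_h$.
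\item A half-twist of $x_h$ beneath $x_{\tilde h}$ in one factor, with the other factors real and constant, is mapped by $G_s$ to a block move of $B_h$ beneath $B_{\tilde h}$.
\end{enumerate}
Every cyclic order compatible with $T$ arises as in \textup{(ii)}.
\end{lemma}

\begin{proof}
On a compact set, $E=O(s)$ and $|x_h-x_{h'}|$ is bounded below, so the difference \eqref{eq:diff} has exact order $s^k$. If $b,b'\in B_h$ and $c\notin B_h$, then the path to $b$ leaves the path to $c$ strictly before it leaves the path to $b'$. So every ratio in $\rho$ is $O(s)$, which proves (i). For real $x$, the difference \eqref{eq:diff} has the sign of $x_h-x_{h'}$, which proves (ii). Moving $x_h$ alone translates the points of $B_h$ by a positive multiple of its displacement and fixes the others. With (ii), this proves (iii). Finally, given a compatible cyclic order, cut it at $r$ and place the points $x_h$, $h\in C_v$, in the order of the intervals $B_h$.
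\end{proof}

Conversely, every configuration near $\Mbar_T$ has this form, and its clusters can be shrunk without collisions.

\begin{lemma}\label{lem:shrink}
Let $\eps=1/(2n)$. There is a continuous map $\xi\colon U_\eps\to\Conf_T$, taking real points to real points, such that $G_1(\xi(z))=z$ and $G_s(\xi(z))\in\Conf(B')$ for all $0<s\leq1$.
\end{lemma}

\begin{proof}
Choose a leg $\ell(h)\in B_h$ for each outward $h$. Define $x=\xi(z)$ by
\[
x_h=z_{\ell(h)}-z_{\ell(h^-)},
\]
where $h^-$ is the outward half-edge preceding $h$ on the path from $r$. If there is none, omit the second term. For distinct $h,h'\in C_v$ we have $x_h-x_{h'}=z_{\ell(h)}-z_{\ell(h')}\neq0$, so $x\in\Conf_T$. The sum $G_1(x)_b$ telescopes to $z_b$.

Now consider \eqref{eq:diff}, and put $\delta=|x_h-x_{h'}|$. Since $z\in U_\eps$, all points of $z(B_h)$ lie within $\eps\delta$ of $z_{\ell(h)}$, and likewise for $h'$. Each coordinate of $x$ occurring in $E$ is a difference of two points of $z(B_h)$, or of two points of $z(B_{h'})$. It therefore has modulus at most $2\eps\delta$. These coordinates belong to distinct vertices, and $T$ has fewer than $n$ vertices. Thus $|E|<2n\eps\delta=\delta$, and \eqref{eq:diff} is nonzero.
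\end{proof}

\section{Decorated trees}\label{sec:trees}

\subsection{Decorations and Hurwitz equivalence}
The definitions in this subsection are Glynn's \cite[Section 4]{Gly25}.

\begin{definition}
A \textit{$P$-decoration} $(\ord,\mon,\cyc)$ of a stable tree $T$ consists of a cyclic order $\ord$ on the half-edges at each vertex, a permutation $\mon(h)\in S_d$ for each half-edge, and an injection $\cyc$ from $A$ to the cycles of the leg permutations $\sigma_b=\mon(b)$. These must satisfy \ref{W} and the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $\mon(h_k)\cdots\mon(h_1)=1$ at a vertex with cyclic order $(h_1\,\dots\,h_k)$.
\item $\mon(h)\mon(h')=1$ when $h$ and $h'$ form an edge.
\end{enumerate}
\end{definition}

There are three operations on decorated trees.
\begin{itemize}
\item \textit{Contracting} the edge $\{h,h'\}$ merges the cyclic orders $(h\,h_1\dots h_k)$ and $(h'\,h'_1\dots h'_l)$ into $(h_1\dots h_k\,h'_1\dots h'_l)$, and retains the data on all remaining half-edges.
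\item A \textit{global conjugation} conjugates all permutations and marked cycles by one element of $S_d$.
\item Let $h$ be a half-edge at $v$, and let $\tilde h=\ord(h)$ be its successor. The \textit{anticlockwise braid move} at $h$ exchanges $h$ and $\tilde h$ in the cyclic order at $v$. It also conjugates, by $\tau\mapsto\mon(\tilde h)\,\tau\,\mon(\tilde h)^{-1}$, all permutations and marked cycles on the component of $T\smallsetminus\{v\}$ containing $h$. Its inverse is a \textit{clockwise} braid move.
\end{itemize}
\textit{Hurwitz equivalence} is generated by global conjugations and braid moves, and $\Stab_{0,B}(P)$ is the set of equivalence classes of $P$-decorated trees. A class $\theta$ \textit{contracts} to $\theta'$ if some representative of $\theta$ contracts, along a possibly empty set of edges, to a representative of $\theta'$.

\subsection{Decorations as words}
A decoration of the one-vertex tree is just a word. For a word $\mu$ and a proper interval $J=(c_1,\dots,c_m)$ of its cyclic order, put $\sigma_J=\sigma_{c_m}\cdots\sigma_{c_1}$. If an interval $I$ disjoint from $J$ immediately precedes it, let $\mu^{I,J}$ be the following word. Move $I$ to just after $J$ and, for each $b\in I$, conjugate $\sigma_b$ and its marked cycles by $\tau\mapsto\sigma_J\tau\sigma_J^{-1}$.

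\begin{lemma}\label{lem:words}
Contracting all edges is a bijection from the decorations of $T$ to the words whose cyclic order is compatible with $T$. Write $(T,\mu)$ for the decorated tree with word $\mu$. Then contraction replaces $(T,\mu)$ by $(T',\mu)$, global conjugation conjugates $\mu$, and the anticlockwise braid move at $h$ replaces $\mu$ by $\mu^{I,J}$, where $I=B_h$ and $J=B_{\ord(h)}$.
\end{lemma}

\begin{proof}
Given a decoration, list each $B_h$ recursively. For a leg there is nothing to do. Otherwise $h$ is paired with some $h'$, whose vertex has cyclic order $(h'\,h_1\dots h_k)$, and we concatenate the lists for $B_{h_1},\dots,B_{h_k}$. By the rule for contraction, the cyclic order $\omega$ of $\mu$ is obtained by substituting these lists into the cyclic order at any vertex. So $\omega$ is compatible with $T$, and $\ord$ is the order in which the intervals $B_h$ occur in $\omega$. Conditions (i) and (ii) give $\mon(h)=\mon(h_k)\cdots\mon(h_1)$, so $\mon(h)=\sigma_{B_h}$ by induction.

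Thus $\mu$ determines the decoration. Conversely, for any compatible word these formulas define a decoration that contracts to it: (i) and (ii) hold because the product of all the $\sigma_b$, starting anywhere in the cyclic order, is trivial. The descriptions of the three operations follow from the same formulas.
\end{proof}

\section{Strata from decorated trees}\label{sec:strata}

\subsection{Moving real branch points}
For a word $\mu$, let
\[
K_\mu=\{F(z,\mu)\mid z\text{ a real marking with the cyclic order of }\mu\}\subset\HH .
\]
This set depends only on the conjugacy class of $\mu$. For any choice of root $r$, we obtain all of $K_\mu$ from markings with $z_r=\infty$, by invariance under $\mathrm{PSL}_2(\R)$.

Fix a root, and consider a path in $\Conf(B')$ between real configurations $z$ and $z'$. We say that it \textit{carries $\mu$ to $\mu'$} if its lift to $\HH$ starting at $F(z,\mu)$ ends at $F(z',\mu')$. By \ref{R}, this determines $\mu'$ up to conjugation. A real path carries $\mu$ to itself. So, by homotopy lifting, the relation is preserved by homotopies during which the endpoints stay real. The next lemma is Hurwitz's classical rule, applied to a block of points.

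\begin{lemma}\label{lem:block}
A block move of $I$ beneath $J$ carries $\mu$ to $\mu^{I,J}$.
\end{lemma}

\begin{proof}
No branch point enters the upper half-plane, so we keep the numbering of the sheets there. Read $\sigma_b$ and its marked cycles from a loop that descends vertically from the upper half-plane, circles $z_b$ anticlockwise and returns. For $b=r$, use a large circle instead.

For $b\notin I$ the loop can be kept fixed. For $b\in I$ it varies continuously, except when its vertical tail sweeps from left to right across a point $c\in J$. The tail just before this moment is homotopic to the loop about $c$ followed by the tail just after it. So the sheet near $z_b$ that was numbered $i$ is now numbered $\sigma_c(i)$. In other words, $\sigma_b$ and its marked cycles are conjugated by $\sigma_c$. The points of $J$ are crossed once each, in order, so the total effect is conjugation by $\sigma_J$.
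\end{proof}

\subsection{The stratum of a decorated tree}
We now assign to $(T,\mu)$ the stratum that $K_\mu$ approaches when the branch points collide according to $T$.

\begin{proposition}\label{prop:stratum}
Let $T$ be a stable tree.
\begin{enumerate}[label=(\roman*)]
\item For each decoration $(T,\mu)$, exactly one stratum $\cS(T,\mu)$ over $T$ has closure meeting $\overline{K_\mu}$.
\item For each root there is an $\eps>0$ with the following property. If $(T,\mu)$ and $(T,\mu')$ are decorations and a path in $U_\eps$ carries $\mu$ to $\mu'$, then $\cS(T,\mu)=\cS(T,\mu')$.
\item Every stratum over $T$ is of the form $\cS(T,\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix any root. By Lemma \ref{lem:closed}, the closures $Z_1,\dots,Z_m$ of the strata over $T$ are disjoint compact sets, so they have disjoint open neighbourhoods $V_1,\dots,V_m$. By Lemma \ref{lem:zero}, their union is the zero set of $\rho\circ\pi$. Since $\Hbar$ is compact, we can choose $\eps>0$ with
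\[
\pi^{-1}(N_\eps)\subset V_1\sqcup\dots\sqcup V_m .
\]

(i) By Lemma \ref{lem:small}, $\rho\circ\pi$ takes arbitrarily small values on $K_\mu$. So $\overline{K_\mu}$ meets some $Z_i$. On real configurations in a fixed order, all differences $z_b-z_c$ have fixed signs, so the inequalities defining $U_\eps$ are linear. Hence $K_\mu\cap\pi^{-1}(N_\eps)$ is a continuous image of a convex set, and lies in a single $V_j$. If $\overline{K_\mu}$ meets $Z_i$, then $K_\mu$ meets the neighbourhood $V_i\cap\pi^{-1}(N_\eps)$ of $Z_i$, so $i=j$.

(ii) The lift of the path joins $K_\mu$ to $K_{\mu'}$ inside $\pi^{-1}(N_\eps)$. So both words give the same index $j$.

(iii) Choose a cyclic order $\omega$ compatible with $T$, and let $R_\omega\subset\M$ be the set of classes of real markings in that order. By Lemmas \ref{lem:zero} and \ref{lem:small}, there is a point $q\in\overline{R_\omega}\cap\Mbar_T$. By Lemma \ref{lem:closed}, each $Z_i$ contains a point $p$ over $q$. Since $\pi$ is open, $p$ lies in the closure of $\pi^{-1}(R_\omega)$. By \ref{R}, this preimage is the union of the finitely many $K_\mu$ with cyclic order $\omega$. So $p\in\overline{K_\mu}$ for one of them.
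\end{proof}

Note that the definition of $\cS(T,\mu)$ in (i) does not mention a root. We are therefore free to choose a different root for each braid move.

\begin{proposition}\label{prop:equivalence}
Two decorations $(T,\mu)$ and $(T,\mu')$ are Hurwitz equivalent if and only if $\cS(T,\mu)=\cS(T,\mu')$.
\end{proposition}

\begin{proof}
Global conjugation does not change $K_\mu$. So for the forward direction, suppose that $\mu'$ is obtained from $\mu$ by the anticlockwise braid move at $h$, and let $\tilde h=\ord(h)$. By stability there is a third half-edge at their vertex, so we can choose the root outside $B_h\cup B_{\tilde h}$. Take a real $x\in\Conf_T$ that gives the cyclic order of $\mu$, as in Lemma \ref{lem:small}. Then $x_{\tilde h}$ is the right-hand neighbour of $x_h$ in their factor. Let $\eps$ be as in Proposition \ref{prop:stratum}(ii). For small $s$, the map $G_s$ takes a half-twist of $x_h$ beneath $x_{\tilde h}$ to a block move in $U_\eps$. This carries $\mu$ to $\mu'$, by Lemmas \ref{lem:block} and \ref{lem:words}. Hence $\cS(T,\mu)=\cS(T,\mu')$.

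Conversely, suppose $\cS(T,\mu)=\cS(T,\mu')=\cS$. Fix any root and let $\eps=1/(2n)$. Let $V$ be the component of the open set $\pi^{-1}(N_\eps)$ that contains $\overline{\cS}$. It is open, so it meets both $K_\mu$ and $K_{\mu'}$. By \ref{N}, there is a path in $V\cap\HH$ from a point $F(z,\mu)$ to a point $F(z',\mu')$, with $z_r=z'_r=\infty$. Now $\Conf(B')$ is the product of $\M$ with the connected group of affine maps of $\C$. So the projection of this path to $\M$ comes from a path $\alpha$ in $U_\eps$ from $z$ to $z'$, and $\alpha$ carries $\mu$ to $\mu'$.

By Lemma \ref{lem:shrink}, decreasing $s$ from $1$ deforms $\alpha$ to $G_s\circ\xi\circ\alpha$, through paths in $\Conf(B')$ with real endpoints. So $G_s\circ\xi\circ\alpha$ carries $\mu$ to $\mu'$ for every $s\in(0,1]$. Apply \ref{A} to the factors of $\Conf_T$, one at a time. This shows that $\xi\circ\alpha$ is homotopic, relative to its endpoints, to a concatenation $\beta$ of real paths, half-twists in single factors, and their reverses.

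The image of this homotopy is compact. By Lemma \ref{lem:small}(i), $G_s$ maps it into $\Conf(B')$ for small $s$, and then $G_s\circ\beta$ carries $\mu$ to $\mu'$. By Lemma \ref{lem:small}(iii), for small $s$ the path $G_s\circ\beta$ consists of real paths, block moves of some $B_h$ beneath $B_{\tilde h}$ with $h,\tilde h$ consecutive at a vertex, and reverses of such moves. By Lemmas \ref{lem:block} and \ref{lem:words}, each block move or its reverse acts on the word as a braid move of $T$. So a sequence of braid moves takes $\mu$ to a conjugate of $\mu'$.
\end{proof}

We can now prove the main theorem.

\begin{repeatmain}
Let $\HH$ be the Hurwitz space of maps to $\PP$ with portrait $P$. There is a bijection $\theta\mapsto\cS_\theta$ from $\Stab_{0,B}(P)$ to the set of irreducible strata of $\Hbar$. Moreover, $\overline{\cS_\theta}\subset\overline{\cS_{\theta'}}$ if and only if $\theta'$ is obtained from $\theta$ by contracting edges.
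\end{repeatmain}

\begin{proof}
For $\theta=[(T,\mu)]$, set $\cS_\theta=\cS(T,\mu)$. This is well defined and injective by Proposition \ref{prop:equivalence}, and surjective by Proposition \ref{prop:stratum}(iii).

Suppose $T$ contracts to $T'$. Then $\overline{\cS(T,\mu)}$ is a connected subset of $\pi^{-1}(\Mbar_{T'})$. By Lemma \ref{lem:closed}, it lies in the closure of exactly one stratum over $T'$. Since it meets $\overline{K_\mu}$, that stratum is $\cS(T',\mu)$, the stratum of the contracted decorated tree. This proves that contraction implies containment.

Conversely, suppose $\overline{\cS(T,\mu)}\subset\overline{\cS_{\theta'}}$, where $\theta'$ has underlying tree $T'$. Applying $\pi$ gives $\Mbar_T\subset\Mbar_{T'}$, so $T$ contracts to $T'$. By the uniqueness just proved, $\cS_{\theta'}=\cS(T',\mu)$, and so $\theta'=[(T',\mu)]$.
\end{proof}

\begin{remark}
The bijection involves no choices, since $\cS(T,\mu)$ is defined by $T$ and $K_\mu$ alone. The last argument applies to every representative $(T,\mu)$ of $\theta$. It therefore also shows that contracting a given set of edges respects Hurwitz equivalence, which is checked combinatorially in \cite[Section 4.3]{Gly25}.
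\end{remark}

\end{document}
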